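\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\tX}{\widetilde X}
\newcommand{\curlop}{\nabla\times}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{Nonlinear time-harmonic Maxwell equations in bounded media:
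rough coefficients and critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem
\[
\curlop(\mu(x)^{-1}\curlop E)-V(x)E=\pa_EF(x,E)\ \text{ in }\Om,
\qquad \nu\times E=0\ \text{ on }\pa\Om
\]
in a bounded domain $\Om\subset\R^3$. For subcritical $F$ we obtain a ground
state and, for even $F$, solutions of arbitrarily large energy, on every
Lipschitz domain and for all bounded measurable, uniformly positive definite
tensors $\mu,V$. The compact embedding assumed by Bartsch and Mederski is not
needed. We then prove the same conclusions at critical growth, for
$F=\frac16|\Ga(x)E|^6+\frac1q|\Ga_1(x)E|^q$ with $\frac92<q<6$, on smooth domains
with Lipschitz coefficients. In a homogeneous isotropic medium $4<q<6$ suffices.
There is no restriction on the frequency, and the domain need not be symmetric.
\end{abstract}

{\bf MSC 2020:} Primary: 35Q60; Secondary: 35B33, 35J20, 58E05, 78A25

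{\bf Key words:} time-harmonic Maxwell equations; anisotropic media; ground
state; critical exponent; regular decomposition; Pohozaev inequality

\section{Introduction}

Let a cavity $\Om\subset\R^3$ with perfectly conducting walls be filled with a
material of permeability $\mu(x)$ and permittivity $\eps(x)$, both matrix valued.
If the polarization has a nonlinear part, the profile of an electric field
$\Re\{E(x)e^{i\omega t}\}$ is governed by
\begin{equation}\label{eq:main}
\curlop(\mu(x)^{-1}\curlop E)-V(x)E=f(x,E)\ \text{ in }\Om,
\qquad \nu\times E=0\ \text{ on }\pa\Om .
\end{equation}
Here $V=\omega^2\eps$, $f=\pa_EF$, and $\nu$ is the outer normal. Quartic $F$
describe the Kerr effect. Terms of degree six describe the quintic effect and are
critical for the Sobolev embedding. The energy associated with \eqref{eq:main} is
\[
J(E)=\frac12\int_\Om\langle\mu^{-1}\curlop E,\curlop E\rangle-\langle VE,E\rangle\,dx
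-\int_\Om F(x,E)\,dx .
\]
Since the curl annihilates gradients, $J$ is strongly indefinite, and the energy
space is not compactly embedded in any Lebesgue space.

For $F$ of growth $p\in(2,6)$, Bartsch and Mederski \cite{BM1,BM2} found a ground
state and, in the even case, infinitely many bound states. Their anisotropic
result \cite[Theorem 2.2]{BM2} assumes that the fields with $\dv(VE)=0$ embed
compactly into $L^p$. This is condition (L2) in \cite{BM2}, verified there for
Lipschitz $V$ and $C^2$ boundary. The dual approach of Mandel \cite{Ma} works for
$V\in W^{1,3}$ on $C^1$ domains with an exterior ball condition. The recent paper
of Bieganowski \cite{Bi} on sign-changing nonlinearities again assumes (L2). For
every $p>2$, however, (L2) fails for some bounded measurable $V$; see
Remark~\ref{rem:L2}.

Less is known at critical growth. Mederski \cite{Me} treated $f=|E|^4E$ under
cylindrical symmetry. Without symmetry, Mederski and Szulkin \cite{MS} obtained a
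ground state and a finite number of bound states in a homogeneous isotropic
medium, for $\omega^2$ in certain intervals below the Maxwell eigenvalues. The
test function method of Brezis and Nirenberg \cite{BN} is hard to apply here. The
relevant Sobolev constant depends on the domain, and neither the form nor the
decay of the extremals in $\R^3$ is known; see Liu, Wang, Wang and Yang
\cite{LWWY}.

We improve \cite[Theorem 2.2]{BM2} in two ways. Theorem~\ref{thm:sub} removes (L2)
in the whole range $2<p<6$, together with several conditions on $F$. We use the
reduction to a natural constraint from \cite{BM2}, but estimate the reduced
functional in a different gauge. This gauge comes from the regular decomposition
of the linear theory \cite{BS,PZ,HP}.

Theorem~\ref{thm:crit} gives a ground state and infinitely many bound states at
critical growth, for every frequency. To our knowledge no such result was
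available on a general domain, even for constant scalar coefficients. The plan of
proof is that of Devillanova and Solimini \cite{DS} for the scalar
Brezis--Nirenberg problem: approximate by subcritical problems and exclude
concentration by a local Pohozaev identity. Their estimates rely on linear scalar
theory and do not carry over. They are replaced by Lemma~\ref{lem:decay}. Where
the energy is small, \eqref{eq:main} decouples into a linear equation for a
magnetic potential and an equation of $6$-Laplace type for an electric potential.
Both have zero flux around each concentration point, and this forces the energy
to decay with any exponent below $3$.

Our method does not reach the pure quintic nonlinearity or the cubic-quintic one
($q=4$). For these, existence at every frequency remains open.

\section{Statement of results}

Let $\Om\subset\R^3$ be a bounded Lipschitz domain, and write $|\cdot|_t$ for the
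$L^t$-norm. The closure of $C_0^\infty(\Om,\R^3)$ in the norm
$|E|_p+|\curlop E|_2$ is denoted by $W^p_0(\curl;\Om)$, and
$\cH:=W_0^2(\curl;\Om)=H_0(\curl;\Om)$. On the linear part we assume only:
\begin{itemize}
\item[(L1)] $\mu,V\in L^\infty(\Om,\R^{3\times3})$ are symmetric and uniformly
positive definite.
\end{itemize}
The conditions on $F$ are as follows.
\begin{itemize}
\item[(H1)] $F(x,u)$ is measurable in $x$, convex and $C^1$ in $u$, $F(x,0)=0$,
and $f(x,u)=o(|u|)$ as $u\to0$ uniformly in $x$.
\item[(H2)] $|f(x,u)|\le c(1+|u|^{p-1})$ and $F(x,-2u)\le c(1+F(x,u))$.
\item[(H3)] $\langle f(x,u),u\rangle\ge\gamma F(x,u)-c$ for some $\gamma>2$.
\item[(H4)] There is a measurable set $\Om_0\subset\Om$ containing a ball such
that $F(x,u)/|u|^2\to\infty$ as $|u|\to\infty$ for a.e.\ $x\in\Om_0$, and
$F(x,\cdot)=0$ for a.e.\ $x\notin\Om_0$.
\end{itemize}
By (H1) and (H2), $F\ge0$ and
\[
X:=\Big\{E\in\cH:\int_\Om F(x,E)\,dx<\infty\Big\}
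\]
is a vector space on which $J$ has linear directional derivatives. A
\emph{solution} of \eqref{eq:main} is a field $E\in X$ with $J'(E)\vp=0$ for all
$\vp\in X$. If $p\le6$ and $F\ge c_1|u|^p-c$ with $c_1>0$, then
$X=W_0^p(\curl;\Om)$; see Section~\ref{sec:prelim}. As in \cite{BM2}, a
\emph{ground state} has the least energy among all solutions of positive energy.
The sign of the energy is controlled by:
\begin{itemize}
\item[(H5)] $\langle f(x,u),u\rangle>2F(x,u)$ whenever $f(x,u)\ne0$.
\end{itemize}

\begin{Th}\label{thm:sub}
Suppose (L1) and (H1)--(H4) hold with $2<p<6$.

a) Problem \eqref{eq:main} has a solution of positive energy. Among the solutions
with $f(\cdot,E)\not\equiv0$ there is one of least energy, and it is a ground
state if (H5) holds.

b) If $F$ is even in $u$, there are solutions $E_n$ with $J(E_n)\to\infty$.
\end{Th}

\begin{Rem}
Besides (L2), the paper \cite{BM2} assumes the smoothness and growth conditions in
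(H1), (H2) and a lower bound $F\ge c_1|u|^p-c$. In addition it assumes either
convexity together with $\langle f,u\rangle\ge\gamma F$, or its condition (F5)(i).
The latter implies convexity and
\[
\tfrac{t^2}2\langle f(x,u),u\rangle-F(x,tu)\le\tfrac12\langle f(x,u),u\rangle-F(x,u)
\qquad\text{for }t\ge0 .
\]
Letting $t\to0$ here gives (H5). For a small fixed $t$ the growth bounds give
$F(x,tu)\le\frac{t^2}4\langle f(x,u),u\rangle+C$, hence (H3). So (H1)--(H5) hold
in both cases. The strictness conditions (F5)(ii) and (F6)(ii) of \cite{BM2}, and
its condition (F8) for ground states, are therefore superfluous. Nonlinearities
that vanish for $|u|\le\de$, as in (F0) of \cite{BM2}, are covered whenever
(F5)(i) holds for $F$ itself, which is how it is used there.

A new example is $F=|\Ga(x)u|^p$ with $\Ga\in L^\infty$ invertible on a
subdomain and zero elsewhere. In this case the nonlinear material fills only part
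of the cavity.
\end{Rem}

\begin{Rem}\label{rem:L2}
The example of Meyers \cite{Mey} shows that (L2) is a real restriction. Take
cylindrical coordinates $(r,\vartheta,x_3)$ with origin in $\Om$, let
$0<\alpha<1$, and put
\[
V=\id-(1-\alpha^2)e_\vartheta\otimes e_\vartheta,\qquad
h=r^\alpha\cos\vartheta,\qquad a=\alpha r^\alpha\sin\vartheta\,e_3 .
\]
Then $V\nabla h=\curlop a$. If $\zeta\in C_0^\infty(\Om)$ equals $1$ near $0$, the
field
\[
v=V^{-1}\curlop(\zeta a)=\zeta\nabla h+V^{-1}(\nabla\zeta\times a)
\]
lies in $\cH$, and $Vv$ is orthogonal to all curl-free fields. But $v\notin L^p$
for $p\ge2/(1-\alpha)$. For $\alpha=\frac12$ this includes the Kerr exponent.
\end{Rem}

We turn to critical growth, and write $f_*=\pa_uF_*$.
\begin{itemize}
\item[(C1)] $\pa\Om$ is smooth and $F(x,u)=\frac16|\Ga(x)u|^6+F_*(x,u)$. The
matrices $\mu,V,\Ga$ are Lipschitz continuous on $\overline\Om$, and $\Ga(x)$ is
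invertible for all $x\in\overline\Om$.
\item[(C2)] $F_*$ satisfies (H1), and for some $2<p<6$ and $\gamma>2$
\begin{gather*}
|f_*(x,u)|\le c(1+|u|^{p-1}),\qquad \langle f_*(x,u),u\rangle\ge\gamma F_*(x,u),\\
|F_*(x,u)-F_*(y,u)|\le c|x-y|(1+|u|^p).
\end{gather*}
\item[(C3)] $6F_*(x,u)-\langle f_*(x,u),u\rangle\ge c_1|u|^q-c$ for some $c_1>0$
and $q>\frac92$.
\item[(C4)] $\mu,V,\Ga$ are constant multiples of $\id$, $F_*$ depends only on
$|u|$, and $(6F_*-\langle f_*,u\rangle)/|u|^4\to\infty$ as $|u|\to\infty$.
\end{itemize}

\begin{Th}\label{thm:crit}
Suppose (L1), (C1), (C2) hold, and either (C3) or (C4).

a) Problem \eqref{eq:main} has a ground state $E\in W_0^6(\curl;\Om)$.

b) If $F_*$ is even in $u$, there are solutions $E_n\in W_0^6(\curl;\Om)$ with
$J(E_n)\to\infty$.
\end{Th}

In particular, on every smooth bounded domain the problem
\[
\curlop\curlop E-\lambda E=|E|^4E+\beta|E|^{q-2}E\ \text{ in }\Om,
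\qquad\nu\times E=0\ \text{ on }\pa\Om
\]
has a ground state and infinitely many solutions for all $\lambda,\beta>0$ and
$4<q<6$. This is the range of $q$ in which \cite{BN} finds one positive solution
of the scalar problem in three dimensions for all $\beta>0$. Terms of lower
degree, such as a focusing Kerr term, may be added.

\section{Preliminaries}\label{sec:prelim}

We use the regular decomposition \cite{BS,PZ,HP}. On a bounded Lipschitz domain
there are bounded linear maps $\cR:\cH\to H^1_0(\Om,\R^3)$ and
$\mathcal P:\cH\to H^1_0(\Om)$ such that
\[
E=\cR E+\nabla\mathcal PE\qquad\text{for all }E\in\cH .
\]
If $E\in\cH\cap L^p$ with $2\le p\le6$, then $\nabla\mathcal PE\in L^p$, so
$\mathcal PE\in W^{1,p}_0(\Om)$. Hence $\cH\cap L^p=W_0^p(\curl;\Om)$.

Put $(u,v)_V=\int_\Om\langle Vu,v\rangle\,dx$ and
\[
\cW=\{w\in\cH:\curlop w=0\},\qquad
\cV=\{v\in\cH:(v,w)_V=0\text{ for all }w\in\cW\}.
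\]
The space $\cW$ is closed in $L^2$, and $\cH=\cV\oplus\cW$. The next lemma takes
the place of (L2).

\begin{Lem}\label{lem:gauge}
The embedding $\cV\subset L^2$ is compact. For each $\eta>0$ there is a bounded
linear map $\cR_\eta:\cV\to H^1_0(\Om,\R^3)$ with $\cR_\eta v-v\in\cW$ and
$|\cR_\eta v-v|_2\le\eta\|v\|_\cH$.
\end{Lem}

\begin{proof}
Each $v\in\cV$ is the $(\cdot,\cdot)_V$-orthogonal projection of $\cR v$ along
$\cW$, so compactness follows from Rellich's theorem. Consequently
$\{\nabla\mathcal Pv:v\in\cV,\ \|v\|_\cH\le1\}$ is precompact in $L^2$. It
therefore lies within distance $\eta$ of a finite-dimensional subspace of
$\nabla C_0^\infty(\Om)$. Let $\Pi$ be the $L^2$-projection onto this subspace and
set $\cR_\eta v=\cR v+\Pi\nabla\mathcal Pv$.
\end{proof}

By compactness, $\cV$ has a $(\cdot,\cdot)_V$-orthogonal basis of eigenfunctions
of $\curlop(\mu^{-1}\curlop v)=\lambda Vv$, with positive eigenvalues tending to
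infinity. Let $\cV^-,\cV^0,\cV^+$ be the closed spans of those with $\lambda<1$,
$\lambda=1$, $\lambda>1$. The first two are finite-dimensional. Put
\[
Q(E)=\int_\Om\langle\mu^{-1}\curlop E,\curlop E\rangle\,dx-(E,E)_V,\qquad
\tX=\cV^0\oplus\cV^-\oplus\cW .
\]
The splitting $\cH=\cV^+\oplus\tX$ is $Q$-orthogonal, and $\|u\|:=Q(u)^{1/2}$ is
an equivalent Hilbert norm on $\cV^+$. We write $E^+$ for the component of $E$ in
$\cV^+$. For $z=z^0+z^-+w\in\tX$ we have $-Q(z)\ge c(|z^-|_2^2+|w|_2^2)$. On $\tX$
the norms of $\cH$ and $L^2$ are equivalent.

\section{Critical point theory for the reduced functional}\label{sec:red}

In this section (L1) and (H1)--(H4) hold with $2<p\le6$. For $u\in\cV^+$ and
$z\in\tX$ set
\begin{gather*}
I(u+z)=-\frac12Q(z)+\int_\Om F(x,u+z)\,dx\in[0,\infty],\\
\Psi(u)=\inf_{z\in\tX}I(u+z),\qquad
\Phi(u)=\frac12\|u\|^2-\Psi(u)=\sup_{z\in\tX}J(u+z).
\end{gather*}
The functional $I$ is convex and weakly lower semicontinuous on $\cH$. We call
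$E=u+z$ a \emph{minimizer over $u$} if $I(E)=\Psi(u)$. It need not be unique.

\begin{Lem}\label{lem:red}
a) There is a minimizer over each $u\in\cV^+$. The functional $\Psi$ is convex,
$0\le\Psi(u)\le C(1+\|u\|^6)$, and $\Psi(u)=o(\|u\|^2)$ as $u\to0$.

b) There are subspaces $Y_1\subset Y_2\subset\dots\subset\cV^+$ with $\dim Y_k=k$
such that $\Phi(u)\to-\infty$ as $\|u\|\to\infty$ in $Y_k$. They depend on $F$
only through the choice of a ball in $\Om_0$.

c) $\Psi$ is G\^ateaux differentiable. If $E=u+z$ is a minimizer over $u$, then
for $y\in\cV^+$ and $\eta>0$
\begin{align}
\Psi'(u)u&=-Q(z)+\int_\Om\langle f(x,E),E\rangle\,dx,\label{eq:d1}\\
\Psi'(u)y&=(w,\cR_\eta y-y)_V+\int_\Om\langle f(x,E),\cR_\eta y\rangle\,dx .\label{eq:d2}
\end{align}
The solutions of \eqref{eq:main} are exactly the minimizers over the critical
points $u$ of $\Phi$, and $J(E)=\Phi(u)$.
\end{Lem}

\begin{proof}
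By Egorov's theorem, $\Om_0$ is exhausted up to a null set by sets on which
$F(x,u)/|u|^2\to\infty$ uniformly. Therefore
\begin{equation}\label{eq:egorov}
t_j\to\infty,\quad E_j\rightharpoonup E\text{ in }L^2,\quad
\int_\Om F(x,t_jE_j)\,dx=O(t_j^2)\quad\Longrightarrow\quad E=0\text{ on }\Om_0 .
\end{equation}
Adding an element of $\cV^0$ that vanishes on $\Om_0$ does not change $I$. So in
a) and b) we may restrict $z^0$ to a complement of these elements in $\cV^0$.

Suppose that $(u_j)$ is bounded, $t_j\ge1$, and $I(t_j(u_j+z_j))=O(t_j^2)$. Then
$(z_j)$ is bounded. Indeed, $z_j^-$ and $w_j$ are controlled by $-Q(z_j)$. If
$|z^0_j|_2\to\infty$, then a subsequence of $(u_j+z_j)/|z_j^0|_2$ converges to a
nonzero element of the complement, which contradicts \eqref{eq:egorov}.

a) Since $\cR_\eta u\in u+\cW$, for all $\eta,\eta'>0$ we have
\[
\Psi(u)\le I(\cR_\eta u)\le C\eta^2\|u\|^2+\eta'|\cR_\eta u|_2^2+C_{\eta'}|\cR_\eta u|_6^6 .
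\]
This gives both estimates. Minimizing sequences are bounded by the observation
above, so the infimum is attained. Convexity is inherited from $I$.

b) Fix a ball $B\subset\Om_0$. The fields $u\in\cV^+$ with
$(\curlop u)|_B\in(\curlop\tX)|_B$ form a subspace of infinite codimension,
because $\curlop\tX$ is finite-dimensional. Choose the $Y_k$ in an algebraic
complement. Suppose $\Psi(t_ju_j)=O(t_j^2)$ with $t_j\to\infty$, $u_j\in Y_k$,
$u_j\to u\ne0$. Write the minimizers as $t_j(u_j+z_j)$. Along a subsequence
$z_j\rightharpoonup z$, and \eqref{eq:egorov} gives $u+z=0$ on $B$, a
contradiction. Hence $\Psi(u)/\|u\|^2\to\infty$ on $Y_k$.

c) By a), $\Psi$ is continuous and has a subgradient $\xi$ at $u$. For $\vp\in X$
and $t\in\R$,
\[
I(E+t\vp)\ge\Psi(u+t\vp^+)\ge I(E)+t\,\xi(\vp^+),
\]
so $I'(E)\vp=\xi(\vp^+)$. The choice $\vp=\cR_\eta y$ shows that $\xi$ is unique
and proves \eqref{eq:d2}. The choice $\vp=E$ gives \eqref{eq:d1}. Moreover
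$J'(E)\vp=\Phi'(u)\vp^+$. Finally, a solution $E$ satisfies $I'(E)=0$ on
$X\cap\tX$, so by convexity it is a minimizer over $E^+$.
\end{proof}

\begin{Lem}\label{lem:bound}
Let $E=u+z$ be a minimizer over $u$. If $\Phi(u)\le M$ and $\|\Phi'(u)\|\le1$,
then
\[
\|u\|+|w|_2+\int_\Om\langle f(x,E),E\rangle\,dx\le C .
\]
Here $C$ depends on $F$ only through the constants in (H3) and in the bound
$|f|\le c(1+|u|^5)$. The nonzero critical points of $\Phi$ are bounded away from
$0$.
\end{Lem}

\begin{proof}
Convexity gives $\langle f(x,u),v\rangle\le\langle f(x,u),u\rangle+F(x,v)$ for
$u,v\in\R^3$. Since $F(x,v)\le C(1+|v|^p)$, optimizing in $v$ yields
\begin{equation}\label{eq:young}
|f(x,u)|^{p/(p-1)}\le C(1+\langle f(x,u),u\rangle).
\end{equation}
Put $T=\int_\Om\langle f(x,E),E\rangle\,dx$. By \eqref{eq:d1} and (H3),
\begin{equation}\label{eq:AR}
\Phi(u)-\frac12\Phi'(u)u=\int_\Om\frac12\langle f(x,E),E\rangle-F(x,E)\,dx
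\ge\Big(\frac12-\frac1\gamma\Big)T-C ,
\end{equation}
so $T\le C(1+\|u\|)$. Also $|w|_2^2\le C\Psi'(u)u$ by \eqref{eq:d1}. Now
\eqref{eq:d2}, and \eqref{eq:young} with $p=6$, give
\[
\Psi'(u)u\le C\eta(\Psi'(u)u)^{1/2}\|u\|+C_\eta(1+T)^{5/6}\|u\| .
\]
For small $\eta$ we get $\Psi'(u)u\le\frac12\|u\|^2+C(1+T)^{5/6}\|u\|$. Hence
$\|u\|\le C(1+\|u\|)^{5/6}$, and the bounds follow. At a critical point,
$\|u\|^2=\Psi'(u)u\le\Psi(2u)$, which by Lemma~\ref{lem:red}~a) keeps $u\ne0$ away
from $0$.
\end{proof}

Fix $r_0>0$ with $\inf_{\|u\|=r_0}\Phi>0$, and $e\in Y_1$ with $\|e\|>r_0$ and
$\Phi(e)<0$. Let $c_0$ be the mountain pass value of $\Phi$ over the paths from
$0$ to $e$. For even $F$ and $k\ge1$ put
\[
c_k=\inf_h\ \max_{y\in Y_k}\Phi(h(y)),
\]
where $h:Y_k\to\cV^+$ runs through the odd continuous maps that equal the identity
outside some bounded set. These are variants of the classical minimax values
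\cite{Ra}.

\begin{Prop}\label{prop:minimax}
If $p<6$, then $\Phi$ is of class $C^1$ and satisfies the Palais--Smale condition.
The $c_k$ are positive critical values, and $c_k\to\infty$.
\end{Prop}

\begin{proof}
By \eqref{eq:d2}, $\Psi'(u)y=\int_\Om\langle Vw+f(x,E),\cR_1y\rangle\,dx$. For
bounded $u$ the field $Vw+f(x,E)$ is bounded in $L^{p/(p-1)}$, by \eqref{eq:d1},
\eqref{eq:young} and $\Psi'(u)u\le\Psi(2u)$. The map $\cR_1:\cV^+\to L^p$ is
compact, so $\Psi'$ maps bounded sets to precompact sets. A subdifferential has a
closed graph, hence $\Psi'$ is continuous. Palais--Smale sequences are bounded by
Lemma~\ref{lem:bound}, and therefore have convergent subsequences. The mountain
pass theorem now applies to $c_0$.

Let $X_k$ be the orthogonal complement in $\cV^+$ of its first $k-1$
eigenfunctions, and let $\rho>0$. Apply the Borsuk--Ulam theorem on the boundary
of $\{y\in Y_k:\|h(y)\|<\rho\}$. It shows that $h(Y_k)$ meets
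$S_k=\{u\in X_k:\|u\|=\rho\}$. Taking $\rho=r_0$ gives $c_k>0$, and the
deformation lemma shows that $c_k$ is critical. On $S_k$ we have
$\Psi(u)\le\Psi'(u)u\le C_\rho|\cR_1u|_p$, which tends to $0$ uniformly as
$k\to\infty$. Thus $\liminf c_k\ge\rho^2/2$ for every $\rho$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sub}}\label{sec:sub}

Proposition~\ref{prop:minimax} and Lemma~\ref{lem:red}~c) give b) and a solution
of energy $c_0>0$.

Let $E$ be any solution. If $E^+=0$, then $I(E)=\Psi(0)=0$. So $F(\cdot,E)=0$,
$f(\cdot,E)=0$ and $J(E)=0$. Conversely, $f(\cdot,E)=0$ implies $E\in\cV^0$. The
solutions with $f(\cdot,E)\not\equiv0$ thus correspond to the nonzero critical
points of $\Phi$. These form a closed set by Lemma~\ref{lem:bound}, and $\Phi$ is
bounded below on it by \eqref{eq:AR}. By the Palais--Smale condition the infimum
is attained. Under (H5) the identity in \eqref{eq:AR} shows that it is positive.
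\qed

\section{Local estimates at critical growth}\label{sec:local}

From now on the assumptions of Theorem~\ref{thm:crit} hold. Fix
$\si\in(\frac52,3)$, with $\si>12-2q$ in case (C3). Then fix $s$ with
$\max\{p,3+\si\}<s<6$. We may assume $\gamma\le5$. For $0\le\tau\le1$ define
\[
\Theta_\tau(t)=\int_0^t r^5(1+\tau r)^{s-6}\,dr,\qquad
F_\tau(x,u)=\Theta_\tau(|\Ga(x)u|)+F_*(x,u).
\]
Let $(P_\tau)$ be \eqref{eq:main} with $F_\tau$ in place of $F$. Then $(P_0)$ is
the problem to be solved. All $F_\tau$ satisfy (H1)--(H5), with growth exponent
$s<6$ if $\tau>0$.

\emph{Unless stated otherwise, constants are independent of $\tau$ and of the
solution.} We write $\Theta=\Theta_\tau$ and use the following elementary facts:
\begin{gather*}
4\le t\Theta''/\Theta'\le5,\qquad s\Theta\le t\Theta'\le6\Theta,\qquad
\Theta'(t)\le t^5,\qquad \Theta'(t)\ge\tfrac12t^{s-1}\ \text{ for }t\ge1,\\
\lambda^6\Theta(t)\le\Theta(\lambda t)\le\lambda^s\Theta(t)\quad\text{for }0\le\lambda\le1 .
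\end{gather*}
Young's inequality $\Theta'(t)t'\le\eta\Theta(t)+C_\eta\Theta(t')$ holds, also with
$\eta$ and $C_\eta$ interchanged. The function $\Theta(t^{1/4})$ is convex. So the
inequalities of Morrey (in $W^{1,4}$) and Jensen give
\begin{equation}\label{eq:morrey}
\rho^3\,\Theta\big(\rho^{-1}\osc_S\phi\big)\le C\int_S\Theta(|\nabla\phi|)\,dx
\end{equation}
if $S$ is a ball $B_\rho$ or a shell $B_{2\rho}\setminus\overline B_\rho$.

On such a set $S$ let $u=v+\nabla\phi$ be the $L^2$-orthogonal Helmholtz
decomposition of $u\in L^2(S,\R^3)$, with $\phi$ of mean zero. Then $\dv v=0$, and
$v$ is tangent to $\pa S$. Since $S$ is simply connected, the $L^t$ Friedrichs
inequality \cite{AS} and Sobolev's inequality give
\begin{equation}\label{eq:hodge}
|v|_6\le C|\curlop u|_2,\qquad |v|_2\le C|\curlop u|_{6/5}.
\end{equation}
By scaling, $C$ does not depend on $\rho$.

For a solution $E$ of $(P_\tau)$ put
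\begin{gather*}
A=\mu^{-1},\qquad b=\curlop E,\qquad H=Ab,\\
G=\tfrac12\langle Vu,u\rangle+F_\tau=\Theta(|\Ga u|)+G_*,\qquad D=\pa_uG(x,E).
\end{gather*}
Then $\curlop H=D$ and $\dv b=\dv D=0$. Since $p<s$,
\begin{equation}\label{eq:D}
|\pa_uG_*|\le\eta\Theta'(|u|)+C_\eta,\qquad
|D|\le C(\Theta'(|E|)+1),\qquad |D|^{6/5}\le C(\Theta(|E|)+1).
\end{equation}
Local energies are measured by
\[
m(U)=\int_{U\cap\Om}|b|^2+\Theta(|E|)\,dx .
\]

\medskip\noindent{\bf Reflection.}
Near a boundary point write $\Om=\{x_3>h(x')\}$ with $h(0)=0$, $\nabla h(0)=0$,
and let $\kappa(x)=(x',x_3+h(x'))$. On a small ball, $\kappa$ and $\kappa^{-1}$
have Lipschitz constant at most $1.1$. The field $(\kappa')^TE\circ\kappa$ solves
an equation of the same form in a half ball, again with Lipschitz $A$ and $\Ga$.
With $\Sigma=\mathrm{diag}(1,1,-1)$, extend everything by
\begin{gather*}
E(\Sigma x)=-\Sigma E(x),\qquad A(\Sigma x)=\Sigma A(x)\Sigma,\\
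\Ga(\Sigma x)=\Ga(x)\Sigma,\qquad G(\Sigma x,u)=G(x,-\Sigma u).
\end{gather*}
Because the tangential trace of $E$ vanishes, $\curlop E=b$ and $\curlop H=D$ hold
in the full ball. The bounds \eqref{eq:D} persist, and $m$ changes by bounded
factors. We call this the \emph{flat picture}. Away from $\pa\Om$ no
transformation is made, and the arguments below apply without an interface.

Given $y$ with $y_3\ge0$, let $A_0,\Ga_0$ equal $A(y),\Ga(y)$ for $x_3>0$, and
extend them by the rules above. Then $|A-A_0|+|\Ga-\Ga_0|\le CR$ in $B_R(y)$. Put
$a_0(x,\xi)=\pa_\xi\Theta(|\Ga_0\xi|)$. If $\dv a_0(x,\nabla\phi)=0$ and
$\dv(A_0^{-1}\nabla\psi)=0$ in a ball $B_t$, then
\begin{equation}\label{eq:lip}
\sup_{B_{t/2}}\Theta(|\nabla\phi|)\le\frac C{t^3}\int_{B_t}\Theta(|\nabla\phi|)\,dx,
\qquad
\sup_{B_{t/2}}|\nabla\psi|^2\le\frac C{t^3}\int_{B_t}|\nabla\psi|^2\,dx .
\end{equation}
For $\Ga_0=\id$ the first estimate is due to Lieberman \cite[Lemma 5.1]{Li}; see
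also \cite{DSV}. Its constant depends only on the bounds for $t\Theta''/\Theta'$.
In general choose an orthogonal matrix $O$ such that $T_+=O\Ga(y)^{-T}$ preserves
the upper half space. The map $T$ that equals $T_+$ for $x_3\ge0$ and
$\Sigma T_+\Sigma$ for $x_3\le0$ is bi-Lipschitz with constant Jacobian
determinant. It satisfies $|\Ga_0\nabla(\hat\phi\circ T)|=|\nabla\hat\phi|\circ T$,
so it reduces the claim to the isotropic case. In the same way, with
$A(y)^{-1/2}$ in place of $\Ga(y)$, the function $\psi$ becomes harmonic.

We also need a Caccioppoli inequality. If $E=v+\nabla\phi$ in a ball $B_{2r}$ of
the flat picture, then
\begin{equation}\label{eq:cacc}
\int_{B_r}\Theta(|E|)\,dx\le C\Big(r^3\Theta\big(r^{-1}\osc_{B_{2r}}\phi\big)
+\int_{B_{2r}}\Theta(|v|)\,dx+r^3\Big).
\end{equation}
To see this, take $\phi$ of mean zero and test $\dv D=0$ with $\zeta^6\phi$, where
$\zeta$ is a cut-off function. Then use $\langle D,E\rangle\ge c\Theta(|E|)-C$ and
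$\zeta^5\Theta'(t)t'\le\eta\zeta^6\Theta(t)+C_\eta\Theta(t')$.

The next lemma is the main estimate. Nothing is assumed about the energy inside
the removed balls.

\begin{Lem}\label{lem:decay}
For each $N\ge0$ there is $C_N$, and for each $L\ge C_N$ there is
$\de_0=\de_0(N,L)>0$, with the following property. Let $y\in\overline\Om$, let
$Z\subset\overline\Om$ have at most $N$ points, and let $\dist(y,Z)\ge8r$. Put
$U=B_{Lr}(y)\setminus\bigcup_{z\in Z}B_{r/L}(z)$. If $m(U)\le\de_0$, then
\[
m(B_r(y))\le C_NL^{3-s}m(U)+r^3/\de_0 .
\]
\end{Lem}

\begin{proof}
Write $m=m(U)$. We may assume $r^3\le\de_0m$, since otherwise the claim is
trivial. The symbol $o(\cdot)$ refers to $\de_0\to0$ with $N,L$ fixed, and $C$ may
depend on $N$ but not on $L$. Thus $Lr=o(1)$ and $(Lr)^3=o(m)$. We pass to the
flat picture, add the mirror images to $Z$, and replace $r,L$ by
$\frac32r,\frac12L$. It then suffices to prove the claim there, assuming
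$\dist(y,Z)\ge4r$.

\emph{Step 1: filling the holes.} Choose $R\in[Lr/C,Lr]$ such that no point of $Z$
has distance from $y$ in $[R/8,2R]$, and discard the points outside
$B_{R/8}(y)$. Start with $\rho=r/L$. As long as two points of $Z$ are closer than
$4\rho$, delete one of them and multiply $\rho$ by $5$. In the end
$\rho\le Cr/L$, the \emph{holes} $B_{2\rho}(z)$ are disjoint, and
$B_R(y)\setminus\bigcup B_\rho(z)\subset U$. For $L\ge C_N$ we have $2\rho\le r$
and $16r\le R$. Put $\mathbb B=B_R(y)$.

On the shell $B_{2\rho}(z)\setminus\overline B_\rho(z)$ decompose
$E=v_z+\nabla\phi_z$ and $H=h_z+\nabla\psi_z$. Let $\chi$ vanish near
$\overline B_\rho(z)$ and equal $1$ near $\pa B_{2\rho}(z)$, with
$|\nabla\chi|\le C/\rho$. In the hole put
\[
\tilde E=\chi E+\phi_z\nabla\chi,\qquad\tilde H=\chi H+\psi_z\nabla\chi ,
\]
and outside the holes put $\tilde E=E$, $\tilde H=H$. In the hole,
\[
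\tilde b:=\curlop\tilde E=\chi b+\nabla\chi\times v_z,\qquad
\curlop\tilde H=\chi D+\nabla\chi\times h_z .
\]
By \eqref{eq:morrey}--\eqref{eq:D} and Poincar\'e's inequality,
\[
\int_{\mathbb B}|\tilde b|^2+|\tilde H|^2+\Theta(|\tilde E|)
+|\curlop\tilde H|^{6/5}\,dx\le Cm .
\]
Now decompose $\tilde E=v+\nabla\phi$ and $\tilde H=h+\nabla\psi$ in $\mathbb B$.
By \eqref{eq:hodge},
\[
\int_{\mathbb B}\Theta(|v|)\,dx\le Cm^3=o(m),\qquad |h|_2^2\le Cm^{5/3}=o(m).
\]
In particular $\int_{\mathbb B}\Theta(|\nabla\phi|)+|\nabla\psi|^2\,dx\le Cm$.

\emph{Step 2: the magnetic energy.} Outside the holes,
$A_0^{-1}\nabla\psi-b=(A_0^{-1}A-\id)b-A_0^{-1}h$. Hence
$A_0^{-1}\nabla\psi=\tilde b+g_1+g_2$, where $g_1$ is supported in the holes,
$|g_1|_2^2\le Cm$, and $|g_2|_2^2=o(m)$. Let $\psi_i\in H^1_0(\mathbb B)$ solve
$\dv(A_0^{-1}\nabla\psi_i)=\dv g_i$. Then $|\nabla\psi_2|_2^2=o(m)$. Since
$\dv\tilde b=0$, \eqref{eq:lip} applies to $\psi-\psi_1-\psi_2$. So the Dirichlet
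integral of this function over $B_r(y)$ is at most $C(r/R)^3m$.

To estimate $\psi_1$, put $g=1_{B_r(y)}\nabla\psi_1$ and let
$\psi_3\in H_0^1(\mathbb B)$ solve $\dv(A_0^{-1}\nabla\psi_3)=\dv g$. The balls
$B_{2r}(z)\subset\mathbb B$ do not meet $B_r(y)$. So \eqref{eq:lip} gives
$|\nabla\psi_3|\le Cr^{-3/2}|g|_2$ in the holes. Therefore
\[
|g|_2^2=\int_{\mathbb B}\langle g_1,\nabla\psi_3\rangle\,dx
\le Cm^{1/2}(\rho/r)^{3/2}|g|_2 .
\]
Altogether $\int_{B_r(y)}|b|^2\,dx\le CL^{-3}m+o(m)$.

\emph{Step 3: the electric energy.} Let $\phi_0$ minimize
$\int_{\mathbb B}\Theta(|\Ga_0\nabla\phi_0|)\,dx$ subject to $\phi_0=\phi$ on
$\pa\mathbb B$, and put $\phi_1=\phi-\phi_0$. The $\Theta$-energies of $\phi_0$
and $\phi_1$ are at most $Cm$. By \eqref{eq:lip},
\begin{equation}\label{eq:o1}
r^3\Theta\big(r^{-1}\osc_{B_{2r}(y)}\phi_0\big)\le C(r/R)^3m .
\end{equation}
The continuous function $\phi_1$ maps the closed hole around $z$ onto an interval
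$\Delta_z$. By \eqref{eq:morrey},
\begin{equation}\label{eq:o2}
r^3\Theta(|\Delta_z|/r)\le r^3(\rho/r)^s\,\Theta(|\Delta_z|/\rho)\le C(\rho/r)^{s-3}m .
\end{equation}
Let $\Delta=\bigcup_z\Delta_z$ and
\[
\xi(x)=\int_0^{\phi_1(x)}1_{\R\setminus\Delta}(t)\,dt .
\]
Then $\xi=0$ on $\pa\mathbb B$, $|\phi_1-\xi|\le|\Delta|$, and
$\nabla\xi=1_{\{\phi_1\notin\Delta\}}\nabla\phi_1$ vanishes in the holes. The
fields $a_0(x,\nabla\phi_0)$ and $D$ are divergence free in all of $\mathbb B$,
holes included. Since $\Theta'(t)/t$ is increasing,
\[
\langle a_0(x,e)-a_0(x,e'),e-e'\rangle\ge c\,\Theta(|e-e'|).
\]
It follows that
\begin{align*}
c\int_{\mathbb B}\Theta(|\nabla\xi|)\,dx
&\le\int_{\mathbb B}\langle a_0(x,\nabla\phi)-a_0(x,\nabla\phi_0),\nabla\xi\rangle\,dx\\
&=\int_{\mathbb B}\langle a_0(x,\nabla\phi)-D,\nabla\xi\rangle\,dx .
\end{align*}
Outside the holes $\nabla\phi=E-v$. So for every $\eta>0$ we have there
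\[
|a_0(x,\nabla\phi)-D|\le(\eta+CR)\,\Theta'(|E|)+C_\eta\big(\Theta'(|v|)+1\big).
\]
Recall that $\int_{\mathbb B}\Theta(|\nabla\xi|)\,dx\le Cm$ and
$\int_{\mathbb B}\Theta(|v|)+1\,dx=o(m)$. Young's inequality thus gives
$\int_{\mathbb B}\Theta(|\nabla\xi|)\,dx=o(m)$. By \eqref{eq:morrey},
$r^3\Theta(\sup|\xi|/r)=o(m)$. Together with \eqref{eq:o1} and \eqref{eq:o2} this
yields
\[
r^3\Theta\big(r^{-1}\osc_{B_{2r}(y)}\phi\big)\le CL^{3-s}m+o(m).
\]
The ball $B_{2r}(y)$ meets no hole, so \eqref{eq:cacc} completes the proof.
\end{proof}

\begin{Cor}\label{cor:reg}
a) There are $\de_*>0$ and $C$ such that $m(B_r(y))\le C(r/R)^\si$ whenever
$y\in\overline\Om$, $0<r\le R\le1$ and $m(B_R(y))\le\de_*$.

b) Every solution of $(P_\tau)$ satisfies $b\in L^6(\Om,\R^3)$.
\end{Cor}

\begin{proof}
a) Iterate Lemma~\ref{lem:decay} with $N=0$ and with $L$ so large that
$C_NL^{3-s}\le L^{-\si}$. The error terms can be summed because $\si<3$.

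b) Here constants may depend on $E$, and we work in the flat picture. By a),
$m(B_r)\le Cr^\si$ for all small balls. Hence
$\int_{B_r}|D|\,dx\le Cr^{1/2+5\si/6}$, and the exponent exceeds $2$. For a
cut-off function $\zeta$, the field $\curlop(-\Delta)^{-1}(\zeta D)$ is therefore
bounded. Where $\zeta=1$, its curl differs from $D$ by a smooth divergence-free
field. So locally $H=h+\nabla\psi$ with $h$ bounded, and
$\dv(A^{-1}\nabla\psi)=-\dv(A^{-1}h)$. After the change of variables $T$, the
coefficient matrix is as close to $\id$ as we wish near any given point. Meyers'
perturbation theorem \cite{Mey} gives $\nabla\psi\in L^6$ there.
\end{proof}

Fix $C_*$ such that every subset of a ball of radius $3$ can be covered by $C_*$
balls of radius $\frac12$ centered in that subset.

\begin{Lem}\label{lem:gain}
There are $\de_1,c>0$ with the following property. If $y\in\overline\Om$,
$\de\le\de_1$, $r^3\le\de^2$, $m(B_r(y))\ge\de$ and $m(B_{3r}(y))\le C_*\de$, then
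$\int_{\Om\cap B_{3r}(y)}|E|^4\,dx\ge c\,\de^2r$.
\end{Lem}

\begin{proof}
In the flat picture, after replacing $r$ by $1.1r$, we have $m(B_r)\ge c\de$ and
$m(B_{2r})\le C\de$. Put $\lambda^4=r^{-1}\int_{B_{2r}}|E|^4\,dx$, and decompose
$E=v+\nabla\phi$ in $B_{2r}$. Then
\[
|v|_6\le C\de^{1/2},\qquad |v|_2\le|E|_2\le Cr\lambda,\qquad
\osc\phi\le Cr^{1/2}(\lambda+\de^{1/2}).
\]
By \eqref{eq:cacc}, $\int_{B_r}\Theta(|E|)\,dx\le C(\lambda^6+\de^2)$. Testing
$\curlop H=D$ with $\zeta v$, for a cut-off function $\zeta$, gives
\[
\int_{B_r}|b|^2\,dx\le C\big(|D|_{6/5}|v|_6+r^{-1}|H|_2|v|_2\big)
\le C(\de^{4/3}+\de^{1/2}\lambda).
\]
Hence $\de\le C(\de^{4/3}+\de^{1/2}\lambda+\lambda^6)$. For small $\de$ this forces
$\lambda\ge c\de^{1/2}$.
\end{proof}

The last lemma of this section is a local Pohozaev inequality. As $E$ need not be
differentiable, we derive it from convexity.

\begin{Lem}\label{lem:poh}
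Let $m(\Om)\le M$, let $\rho$ be small, and suppose that $y\in\pa\Om$ or
$B_{4\rho}(y)\subset\Om$. Let $\Xi$ be a smooth vector field on $B_{4\rho}(y)$,
tangent to $\pa\Om$, with $|\Xi|\le C_1\rho$ and $|\Xi'|\le C_1$. Put
\[
g=|\Xi'-\id|+\rho\ \text{ in case (C3)},\qquad
g=\big|\tfrac12(\Xi'+\Xi'^T)-\id\big|\ \text{ in case (C4)},
\]
and $S=B_{4\rho}(y)\setminus B_\rho(y)$. Then, with $C$ depending on $M$ and $C_1$,
\[
\int_{\Om\cap B_\rho(y)}6F_*(x,E)-\langle f_*(x,E),E\rangle\,dx
\le C\Big(m(S)+\int_{B_\rho(y)}g\,dm+\rho^3\Big).
\]
\end{Lem}

\begin{proof}
Let $\zeta\in C_0^\infty(B_{4\rho}(y))$ equal $1$ on $B_\rho(y)$, with
$|\nabla\zeta|\le C/\rho$. The flow $\vp_t$ of $\zeta\Xi$ preserves $\Om$. Put
$E_t=\vp_t^*E=(\vp_t')^TE\circ\vp_t$ and $b_t=\curlop E_t$. Testing the equation
with $E_t-E$ gives
\[
\ell(t):=\int_\Om\langle H,b_t-b\rangle\,dx=\int_\Om\langle D,E_t-E\rangle\,dx .
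\]
Extend $E$ by zero. Cartan's formula, which holds in distributions, reads
\[
E_t-E=\int_0^t\vp_r^*(b\times\zeta\Xi)\,dr
+\nabla\int_0^t\langle\zeta\Xi,E\rangle\circ\vp_r\,dr .
\]
The first term is in $L^6$ by Corollary~\ref{cor:reg}~b), and the potential in the
second vanishes outside $\Om$. So the second term belongs to $X\cap\cW$ and is
orthogonal to $D$. As $D\in L^{6/5}$, it follows that $\ell$ is differentiable at
$0$. By convexity, both
\begin{align*}
\alpha(t)&=\frac12\int_\Om\langle Ab_t,b_t\rangle-\langle Ab,b\rangle\,dx,\\
\beta(t)&=\int_\Om G(x,E_t)-G(x,E)\,dx
\end{align*}
are at least $\ell(t)$. Hence $\alpha(-t)+\beta(t)\ge o(t)$.

Substitute $x\mapsto\vp_{-t}(x)$ in the terms containing $b_t$ and $E_t$. With
$W=(\zeta\Xi)'$ we obtain
\begin{align*}
\alpha(t)&=t\int_\Om\tfrac12\langle H,b\rangle\tr W-\langle H,Wb\rangle\,dx+o(t)+e_1(t),\\
\beta(t)&=t\int_\Om\langle D,W^TE\rangle-G(x,E)\tr W\,dx+o(t)+e_2(t).
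\end{align*}
The errors $e_i$ come from the $x$-dependence of $A$ and $G$, and satisfy
$|e_i(t)|\le C|t|\rho\,(m(B_{4\rho}(y))+\rho^3)$. In case (C4) they vanish. In that
case also $H\parallel b$ and $D\parallel E$, so only the symmetric part of $W$
enters. Divide $\alpha(-t)+\beta(t)\ge o(t)$ by $t>0$ and let $t\to0$. This gives
\begin{equation}\label{eq:p1}
\int_{\Om\cap B_\rho(y)}\tfrac12\langle H,b\rangle-\langle D,E\rangle+3G(x,E)\,dx
\le C\Big(m(S)+\int_{B_\rho(y)}g\,dm+\rho^3\Big).
\end{equation}

Next pass to the flat picture and decompose $E=v+\nabla\phi$ on the shell
$B_{3\rho}\setminus\overline B_{3\rho/2}$. Let $\chi\in C_0^\infty(B_{3\rho})$
equal $1$ on $B_{3\rho/2}$. Test the equation with $\chi E+\phi\nabla\chi$, whose
curl is $\chi b+\nabla\chi\times v$. By \eqref{eq:morrey}--\eqref{eq:D}, the shell
contributes at most $C(m(S)+\rho^3)$. The densities $\langle H,b\rangle\,dx$ and
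$\langle D,E\rangle\,dx$ are invariant under flattening and reflection. Therefore
\begin{equation}\label{eq:p2}
\Big|\int_{\Om\cap B_\rho(y)}\langle H,b\rangle-\langle D,E\rangle\,dx\Big|
\le C(m(S)+\rho^3).
\end{equation}
Finally, $6G-\langle\pa_uG,u\rangle\ge6F_*-\langle f_*,u\rangle$, because
$t\Theta'\le6\Theta$ and $V>0$. The claim follows from \eqref{eq:p1} and
\eqref{eq:p2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}

We first show that solutions of bounded energy cannot concentrate.

\begin{Prop}\label{prop:noconc}
Given $M,\de>0$ there is $r_*>0$ with the following property. If $\tau\in[0,1]$
and $E$ solves $(P_\tau)$ with $m(\Om)\le M$, then $m(B_{r_*}(y))<\de$ for all
$y\in\overline\Om$.
\end{Prop}

\begin{proof}
Put $N=\lceil M/\de_*\rceil$, and let $C_N'$ be the covering constant in Step 2.
Choose a power of two $L\ge C_N$ such that
\[
C_NC_N'L^{3-s}\log L\le\Lambda^{-\si},\qquad\text{where }\Lambda=16L .
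\]
Decreasing $\de$, we may assume that $\de\le\de_1$, $C_*\de\le\de_*$ and
$C_N'\de\log L\le\de_0(N,L)$. By Corollary~\ref{cor:reg}~a) there is a power of two
$K\ge2$ such that
\begin{equation}\label{eq:K}
y\in\overline\Om,\quad r\le1,\quad m(B_r(y))\le\de_*\quad\Longrightarrow\quad
m(B_{r/K}(y))<\de .
\end{equation}
From now on constants may depend on all these numbers. All balls are centered in
$\overline\Om$, and $r,r',r_*$ denote dyadic numbers $2^{-j}\le1$. Suppose that
$m(B_{r_*}(y))\ge\de$ for some $y$. We derive a contradiction for small $r_*$.

\emph{Step 1: choice of a scale.} Call $B_r(y)$ \emph{special} if
$m(B_r(y))\ge\de$ and $m(B_{3r}(y))\le C_*\de$. By the definition of $C_*$:
\begin{itemize}
\item[($*$)] If $m(B_r(y))\ge\de$ and $B_r(y)$ is not special, then
$m(B_{r/2}(y'))\ge\de$ for some $y'$ with $|y'-y|<3r$.
\end{itemize}
Since $m$ is absolutely continuous, the iteration of ($*$) must stop. So there is
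a special ball of radius at most $r_*$.

If $B_r(y)$ is special, then by \eqref{eq:K} no special ball of radius at most
$r/K$ is centered in $B_{2r}(y)$. Special balls whose radii differ by a factor of
at least $K$ are thus disjoint. Hence at most $n=\lceil M/\de\rceil\log_2K$ numbers
occur as radii of special balls. It follows that there is a special ball
$B_\eps(y_0)$ with $\eps\le r_*^{5^{-n}}$ such that no special ball has its radius
in $(\eps,\eps^{1/5}]$. By Lemma~\ref{lem:gain},
\begin{equation}\label{eq:gain}
\int_{\Om\cap B_{3\eps}(y_0)}|E|^4\,dx\ge c\,\eps .
\end{equation}

\emph{Step 2: decay away from finitely many points.} Let $Z$ be a maximal
$2K\eps$-separated subset of $\{z\in\overline\Om:m(B_{K\eps}(z))>\de_*\}$, and let
$d(x)=\dist(x,Z)$. Then $Z$ has at most $N$ points. By \eqref{eq:K},
$m(B_\eps(y))\ge\de$ implies $d(y)<2K\eps$.

Call $B_r(y)$ \emph{free} if $d(y)\ge8r$. Let $e(r)$ be the supremum of $m$ over
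the free balls of radius $r$, or $0$ if there are none. We claim that
\[
e(r)\le\de\qquad\text{for }K\eps\le r\le\eps^{1/5}.
\]
Indeed, if $m(B_r(y))\ge\de$ for such an $r$, then ($*$) can be iterated down to
the radius $\eps$. This gives $d(y)<6r+2K\eps\le8r$.

Now let $B_r(y)$ be free with $\Lambda K\eps\le r\le\eps^{1/5}/L$, and let $U$ be
as in Lemma~\ref{lem:decay}. Assign to $x\in U\cap\overline\Om$ the largest dyadic
number $r'\le\min\{d(x)/8,Lr\}$. Then $r/\Lambda\le r'\le Lr$. The points with a
given value $r'$ lie in $N+1$ balls of radius $16r'$. So $U\cap\overline\Om$ is
covered by at most $C_N'\log L$ free balls with radii in $[r/\Lambda,Lr]$, where
$C_N'$ depends only on $N$. In particular $m(U)\le\de_0(N,L)$, and
Lemma~\ref{lem:decay} yields
\[
e(r)\le\Lambda^{-\si}\max_{r/\Lambda\le r'\le\Lambda r}e(r')+Cr^3 .
\]
Suppose $r\le C\eps^{3/5}$. Then $r^2/\eps\le C^2\eps^{1/5}$, so this inequality
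can be iterated $k$ times as long as $\Lambda^k\le c\,r/\eps$ with a small
constant $c$. The result is
\[
e(r)\le\Lambda^{-k\si}M+C\sum_{j<k}\Lambda^{-j\si}(\Lambda^jr)^3\le C\Lambda^{-k\si}.
\]
Taking $k$ maximal, or using $e\le M$ if there is no such $k$, we get
\begin{equation}\label{eq:neck}
e(r)\le C(\eps/r)^\si\qquad\text{for }r\le C\eps^{3/5}.
\end{equation}

\emph{Step 3: the ball and the vector field.} Put $\rho_0=\eps^{3/4}$ in case (C3)
and $\rho_0=\eps^{3/5}$ in case (C4). Choose $\rho\in[\rho_0,C\rho_0]$ such that
$[\rho/10,10\rho]$ contains neither $\dist(y_0,\pa\Om)$ nor any $|y_0-z|$ with
$z\in Z$.

If $\dist(y_0,\pa\Om)>10\rho$, let $y=y_0$ and $\Xi=x-y$. Otherwise let $y$ be the
boundary point nearest to $y_0$, let $\theta$ be the signed distance to $\pa\Om$,
and put
\[
k=\langle x-y,\nabla\theta\rangle-\theta,\qquad
\Xi=x-y+\theta\nabla k-k\nabla\theta .
\]
This field is tangent to $\pa\Om$. On $B_{4\rho}(y)$ we have $k=O(\rho^2)$ and
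$\nabla k=O(\rho)$, and the higher derivatives of $k$ are bounded. Hence
\begin{equation}\label{eq:Xi}
\Xi=O(\rho),\qquad\Xi'=\id+O(\rho),\qquad
\tfrac12(\Xi'+\Xi'^T)=\id+\theta k''+O(\rho^2).
\end{equation}
In both situations $B_{3\eps}(y_0)\subset B_\rho(y)$, and $d\ge0.8\rho$ on
$S=B_{4\rho}(y)\setminus B_\rho(y)$. So $S\cap\overline\Om$ is covered by a
bounded number of free balls with radius in $(\rho/20,\rho/10]$. By
\eqref{eq:neck}, $m(S)\le C(\eps/\rho)^\si$.

\emph{Step 4: case (C3).} Here $g\le C\rho$. By \eqref{eq:gain}, H\"older's
inequality and Lemma~\ref{lem:poh},
\[
c\,\eps^{3-q/2}\le\int_{\Om\cap B_\rho(y)}|E|^q\,dx
\le C\big((\eps/\rho)^\si+\rho\big)\le C\eps^{\si/4}.
\]
Since $\si/4>3-q/2$, this is impossible for small $\eps$.

\emph{Step 5: case (C4).} If $\Xi=x-y$, then $g=0$. If $y\in\pa\Om$, we first
modify $\Xi$. The symmetric matrix field $P_0=\theta k''$ in \eqref{eq:Xi} is
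Lipschitz continuous and vanishes on $\pa\Om$. Let $z_1,z_2,\dots$ be the points of
$Z\cap\Om\cap B_\rho(y)$, and put $d_j=\dist(z_j,\pa\Om\cup\{z_1,\dots,z_{j-1}\})$.
Fix $\chi\in C_0^\infty(B_{1/2})$ equal to $1$ near $0$. For $j=1,2,\dots$ subtract
from $\Xi$ the field
\[
\chi\big((x-z_j)/d_j\big)\,P_{j-1}(z_j)(x-z_j),
\]
and let $P_j$ be $P_{j-1}$ minus the symmetric part of its derivative. By
induction $|P_{j-1}(z_j)|\le Cd_j$, the field $P_j$ has a bounded Lipschitz
constant, and $P_j$ vanishes on $\pa\Om\cup\{z_1,\dots,z_j\}$. There are at most
$N$ steps, and they do not change $\Xi$ on $\pa\Om$. By the choice of $\rho$, the
point of $Z$ nearest to any $x\in B_\rho(y)$ lies in $B_\rho(y)$. So the new field
satisfies $g\le C(d+\rho^2)$ on $B_\rho(y)$.

Each set $\{x\in\overline\Om:8r\le d(x)<16r\}$ is covered by a bounded number of
free balls of radius $r$. Hence \eqref{eq:neck} gives
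\[
\int_{B_\rho(y)}g\,dm\le C\Big(\eps+\rho^2+\sum_{\eps\le r\le\rho}r(\eps/r)^\si\Big)
\le C\eps .
\]
Also $m(S)\le C\eps^{2\si/5}\le C\eps$. By (C4), for every $\beta>0$ we have
$6F_*-\langle f_*,u\rangle\ge\beta|u|^4-C_\beta$. Lemma~\ref{lem:poh} and
\eqref{eq:gain} now yield
\[
c\,\beta\eps\le C\eps+C_\beta'\,\eps^{9/5},
\]
with $c$ and $C$ independent of $\beta$. This is false if $\beta$ is large and
$\eps$ is small.
\end{proof}

Let $I_\tau,\Psi_\tau,\Phi_\tau$ be the functionals of Section~\ref{sec:red} for
$F_\tau$.

\begin{Prop}\label{prop:compact}
Let $\tau_j\in[0,1]$ tend to $0$, and let $u_j$ be critical points of
$\Phi_{\tau_j}$ with $\Phi_{\tau_j}(u_j)\to c\in\R$. Then a subsequence converges in
$\cV^+$ to a critical point $u$ of $\Phi_0$ with $\Phi_0(u)=c$.
\end{Prop}

\begin{proof}
Let $E_j$ be the corresponding solutions, $w_j$ their components in $\cW$, and
$f_j=\pa_uF_{\tau_j}(\cdot,E_j)$. By Lemma~\ref{lem:bound}, the quantities
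$\|u_j\|$, $|w_j|_2$ and $\int_\Om\langle f_j,E_j\rangle\,dx$ are bounded. Hence
$\int_\Om\Theta_{\tau_j}(|E_j|)\,dx$ and $|E_j|_2$ are bounded. Testing the
equation with $E_j$ then bounds $|\curlop E_j|_2$. So
Proposition~\ref{prop:noconc} applies with a fixed $M$.

Pass to a subsequence with $u_j\rightharpoonup u$. Then
$\vp_j=\cR_1(u_j-u)\rightharpoonup0$ in $H^1_0$, and by \eqref{eq:d2}
\[
\|u_j-u\|^2=\Psi_{\tau_j}'(u_j)(u_j-u)+o(1)=\int_\Om\langle f_j,\vp_j\rangle\,dx+o(1).
\]
Given $\de>0$, tile $\R^3$ by cubes $Q_i$ so small that
$\int_{Q_i}|f_j|^{6/5}\,dx\le C\de$ for all $i,j$. Here $f_j$ and $\vp_j$ are
extended by zero. Sobolev's inequality on each cube gives
\[
\int_\Om|f_j||\vp_j|\,dx\le\Big(\sum_i|f_j|^2_{L^{6/5}(Q_i)}\Big)^{1/2}
\Big(C|\nabla\vp_j|_2^2+C_\de|\vp_j|_2^2\Big)^{1/2}\le C\de^{1/3}+o(1).
\]
Since $\de$ is arbitrary, $u_j\to u$.

Next we show $\Psi_{\tau_j}(y)\to\Psi_0(y)$ for each $y\in\cV^+$. Clearly
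$\Psi_{\tau_j}\le\Psi_0$. The minimizers over $y$ are bounded in $\cH$. If $E$ is a
weak limit along a subsequence, then $I_\tau(E)\le\liminf\Psi_{\tau_j}(y)$ along
that subsequence for each $\tau>0$. Letting $\tau\to0$ gives
$\Psi_0(y)\le\liminf\Psi_{\tau_j}(y)$ by monotone convergence.

The convex functionals $\Psi_\tau$ are uniformly bounded, hence uniformly
Lipschitz, on bounded sets. So we may pass to the limit in
\[
\Psi_{\tau_j}(y)\ge\Psi_{\tau_j}(u_j)+\langle u_j,y-u_j\rangle_{\cV^+}.
\]
Thus $u$ is a subgradient of $\Psi_0$ at $u$. This means $\Phi_0'(u)=0$, and
$\Phi_0(u)=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We have $\Phi_0\le\Phi_\tau\le\Phi_1$. Choose $r_0$ for $\Phi_0$, choose $e$ for
$\Phi_1$, and use the same spaces $Y_k$ for all $\tau$. For $0<\tau\le1$,
Proposition~\ref{prop:minimax} provides critical values $c_k(\tau)$ of $\Phi_\tau$
with
\[
0<\inf_{\|u\|=r_0}\Phi_0\le c_k(\tau)\le c_k(1).
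\]

a) Let $\tau\to0$ in $c_0(\tau)$. By Proposition~\ref{prop:compact}, $\Phi_0$ has a
nonzero critical point. Applying the same proposition with $\tau_j=0$, together
with Lemma~\ref{lem:bound}, we see that $\Phi_0$ attains its infimum over the
nonzero critical points. By (H5) this infimum is positive. As in
Section~\ref{sec:sub}, it is the energy of a ground state.

b) Let $0<\tau'\le\tau\le1$, and define $t\ge1$ by $t^{\gamma-2}=\tau/\tau'$. Since
$F_\tau(x,tu)\ge t^\gamma F_\tau(x,u)$,
\[
F_\tau(x,u)\le F_{\tau'}(x,u)\le\frac\tau{\tau'}F_\tau(x,u)\le t^{-2}F_\tau(x,tu).
\]
Therefore $t^{-2}\Phi_\tau(tu)\le\Phi_{\tau'}(u)\le\Phi_\tau(u)$. The class of maps
defining $c_k$, $k\ge1$, is invariant under $h\mapsto t\,h(\cdot/t)$. Hence
\[
t^{-2}c_k(\tau)\le c_k(\tau')\le c_k(\tau),
\]
so $c_k$ is continuous on $(0,1]$.

Fix $M>0$. For each $j$ choose $k_j\ge1$ with $c_{k_j}(1/j)>M$. Suppose that for
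some $j$ we have $c_{k_j}(\tau)>M$ for all $\tau\le1/j$. Letting $\tau\to0$, we
then obtain from Proposition~\ref{prop:compact} a critical value of $\Phi_0$ in
$[M,c_{k_j}(1)]$. Otherwise, by continuity, for each $j$ there is $\tau_j\le1/j$
with $c_{k_j}(\tau_j)=M$. Then Proposition~\ref{prop:compact} shows that $M$ itself
is a critical value of $\Phi_0$. In both cases \eqref{eq:main} has a solution with
$J(E)\ge M$.
\end{proof}

\end{document}
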